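\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}

\title{\bf The Upper Bound Problem for\\ Maxout Polytopes and Deep Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We solve the upper bound problem for maxout polytopes asymptotically, in every dimension and at every depth. The same construction determines, asymptotically, the largest number of linear regions of a deep ReLU network. With $r$ inputs, each wide layer of $m$ neurons contributes the factor $m^r/r!$, where earlier constructions gave $(m/r)^r$. For narrow ReLU layers, we show that the classical upper bound is exponentially too large. We also prove the conjectured vertex formula for zonoboxtopes when the dimension and the number of zones are even, and we disprove it in every odd dimension $d\geq 5$.
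\end{abstract}

\section{Introduction}

A neural network with piecewise-linear activation divides its input space into linear regions. How many regions can a given architecture produce? This question goes back to \cite{PMB,MPCB}, and it is a central theme of the survey \cite{survey}. Two hidden ReLU layers are now known to represent every continuous piecewise-linear function \cite{BHRSY}. The benefit of further layers is therefore a matter of size, and counting regions is the standard way to measure it.

Write $\Phi_r(m)=\sum_{j=0}^r\binom mj$. For ReLU networks with $r$ inputs and hidden layers of widths $m_1,\ldots,m_\ell\geq 3r$, the largest number $R$ of regions satisfies
\begin{equation}\label{eq:old}
\Phi_r(m_\ell)\prod_{i=1}^{\ell-1}\bigl(\lfloor m_i/r\rfloor+1\bigr)^r\;\leq\;R\;\leq\;\prod_{i=1}^{\ell}\Phi_r(m_i).
\end{equation}
The lower bound is due to Serra, Tjandraatmadja and Ramalingam \cite{STR}, who sharpened the construction of Mont\'ufar, Pascanu, Cho and Bengio \cite{MPCB}. For the upper bound see \cite{Raghu,Mon}, and for its refinements see \cite{HG,STR}. The two sides agree when $r=1$ or $\ell=1$. In general, as the widths grow, their ratio tends to $(r^r/r!)^{\ell-1}$. This gap is exponential in the product of dimension and depth. The bounds of Mont\'ufar, Ren and Zhang \cite{MRZ} for deep maxout networks are likewise sharp only up to a factor that depends on $r$ and $\ell$.

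We close this gap. For all $r$ and $\ell$, and all widths $m_i\geq 16r$, we prove
\begin{equation}\label{eq:new}
\prod_{i=1}^\ell\frac{\bigl(m_i-4\sqrt{rm_i}\,\bigr)^r}{r!}\;\leq\;R\;\leq\;\prod_{i=1}^\ell\frac{(m_i+r)^r}{r!}.
\end{equation}
Thus $R\sim\prod_i m_i^r/r!$ whenever $\sum_i r^{3/2}m_i^{-1/2}\to0$. An analogous formula holds for every continuous piecewise-linear activation, and for maxout units of any rank.

For input-convex networks \cite{AXK}, the regions are the vertices of a polytope. Balakin, Cox, Loho and Sturmfels \cite{BCLS} call these \emph{maxout polytopes} and ask for their extremal face numbers. They treat the types $(d,d,1)$ and $(2,n,1)$, as well as $(3,n,1)$ for $n\leq6$, and they conjecture formulas for two hidden layers. We determine the leading term of every face number, at every depth. It turns out that convexity costs nothing to first order.

As in \cite{PMB,MPCB,STR,Tel}, each of our layers folds space by means of sawtooth functions. The construction behind (\ref{eq:old}) uses one sawtooth per coordinate, so its hyperplanes form a grid. A generic arrangement has many more chambers, but sawtooth functions in more than $r$ directions interfere with one another. Our idea is to confine each sawtooth to a thin slab. Where $r$ slabs cross, all other sawtooth functions vanish, and we see a perfect grid. These small grids account for almost all chambers of a generic arrangement.

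Section \ref{sec:fans} describes the normal fan of a maxout polytope, and it shows that the sign constraints on the weights can be bypassed. The folding maps are built in Section \ref{sec:fold}. Our main results are Theorems \ref{thm:poly} and \ref{thm:net} in Section \ref{sec:main}.

In Section \ref{sec:zono} we ask when the upper bound is attained exactly. Theorem \ref{thm:zono} shows that the answer for zonoboxtopes depends on parity, contrary to the conjecture in \cite{BCLS}.

Section \ref{sec:narrow} explains why some hypothesis on the widths is needed for ReLU networks. For width $n$ and at least $n/2$ inputs, the bound of \cite{STR} is $2^{(1-o(1))n\ell}$. Theorem \ref{thm:narrow} lowers this to $2^{0.992\,n\ell}$ for large $n$ and $\ell$. The obstruction is McMullen's Upper Bound Theorem.

\section{From Networks to Fans}\label{sec:fans}

We work in the setting of \cite{BCLS}. A network of \emph{type} $T=(d,m_1,\ldots,m_\ell)$ sends the input $z_0=x\in\RR^d$ through the recursion
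\[
z_i=\max(A_iz_{i-1},B_iz_{i-1})\in\RR^{m_i},\qquad h(x)=Cz_\ell\in\RR .
\]
The matrices $A_1,B_1$ are arbitrary, and all other weights are nonnegative. Then the coordinates of each $z_i$ are convex functions of $x$, and $h$ is the support function of a polytope $P\subset\RR^d$. This is a \emph{maxout polytope of type $T$}. Its number of $k$-faces is denoted $f_k(P)$.

The \emph{switching functions} of layer $i$ are the coordinates of $g_i=\frac12(A_i-B_i)z_{i-1}$. We have
\begin{equation}\label{eq:abs}
z_i=\tfrac12(A_i+B_i)z_{i-1}+|g_i|,
\end{equation}
with absolute values taken coordinatewise. A \emph{cell} is a nonempty set of inputs on which $(g_1,\ldots,g_\ell)$ has a given sign vector, with entries in $\{-,0,+\}$. By induction on the layers, each cell is a relatively open convex cone on which all $z_i$ are linear.

\begin{lemma}\label{lem:cells}
The number $f_k(P)$ is at most the number of cells of codimension $k$. If all weights after the first layer are positive, then the cells are precisely the relatively open cones of the normal fan of $P$.
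\end{lemma}

\begin{proof}
Suppose $p\in P$ maximizes a functional $x$ in some cell. The function $h-\langle p,\cdot\rangle$ is linear and nonnegative on that cell, and it vanishes at $x$. So it vanishes on the whole cell. Hence all functionals in a cell select the same face of $P$. Each relatively open normal cone $N$ is therefore a finite union of cells, and one of these has the dimension of $N$.

Now let the weights be positive. If a positive combination of convex functions is linear on $N$, then so is each summand. Thus $z_\ell$ is linear on $N$. Suppose $z_i$ is linear on $N$ for some $i\geq2$, and write one of its coordinates as $\max(\alpha,\beta)$. One of the two arguments, say $\alpha$, attains the maximum at some point of $N$. The convex function $\alpha-\max(\alpha,\beta)$ then has an interior maximum, so it vanishes on $N$. As $\alpha$ is a positive combination of the coordinates of $z_{i-1}$, these are linear on $N$ too. By induction and (\ref{eq:abs}), both $g_i$ and $|g_i|$ are linear on $N$ for all $i$. So the signs are constant on $N$.
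\end{proof}

The next result lets us design maxout polytopes using weights of either sign. It is a variant of the familiar way of writing a network as a difference of convex functions \cite{ZNL}.

\begin{proposition}\label{prop:signs}
Set $m_0=d$. Let $U_i$ be real $m_i\times m_{i-1}$ matrices for $i=1,\ldots,\ell$, such that every row of $U_2,\ldots,U_\ell$ sums to zero. Put $g_1=U_1x$ and $g_i=U_i|g_{i-1}|$. Then the sign vectors of $(g_1,\ldots,g_\ell)$ define the normal fan of a maxout polytope of type $(d,m_1,\ldots,m_\ell)$.
\end{proposition}

\begin{proof}
Take $A_1=U_1$, $B_1=-U_1$ and $C=(1,\ldots,1)$. For $i\geq2$ take $A_i=E_i+U_i$ and $B_i=E_i-U_i$, where all entries of $E_i$ equal one large constant. By (\ref{eq:abs}) and induction, $z_i-|g_i|$ is a multiple of the all-one vector, which $U_{i+1}$ annihilates. So the switching functions are the given $g_i$, and Lemma \ref{lem:cells} applies.
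\end{proof}

We shall use the classical face counts for hyperplane arrangements \cite{Zas}. An arrangement of $m$ affine hyperplanes in $\RR^r$ has at most $\binom mk\Phi_{r-k}(m-k)$ faces of codimension $k$. A central arrangement in $\RR^{r+1}$ has at most $2\Phi_r(m-1)$ chambers. Both bounds are attained by generic arrangements. Moreover, for any $m$ affine functions on $\RR^r$, the set of those that are positive at a point takes at most $\Phi_r(m)$ values.

\section{Foldings}\label{sec:fold}

Fix a continuous piecewise-linear function $\varphi:\RR\to\RR$ with $p\geq1$ breakpoints. The main cases are $\max(y,0)$ and $|y|$, where $p=1$. Consider a map
\[
F:\RR^r\to\RR^r,\qquad F(x)=\sum_{j=1}^n v_j\,\varphi(\lambda_j(x)),
\]
where the $v_j$ are nonzero vectors and the $\lambda_j$ are nonconstant affine functions. Its \emph{break hyperplanes} are the sets $\{\lambda_j=\beta\}$, for $\beta$ a breakpoint of $\varphi$. We call $F$ a \emph{folding with $n$ neurons} if these $pn$ hyperplanes are distinct and $\sum_jv_j=0$.

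Let $\Omega$ be the open unit ball in $\RR^r$. A \emph{sheet} of $F$ is an open chamber $\Delta$ of the break hyperplanes such that $\overline\Delta\subset\Omega$, the affine map $F|_\Delta$ is injective, and $F(\Delta)\supseteq\Omega$. The goal of this section is a folding with almost as many sheets as there can be chambers. We set
\[
\Lambda_r(m)=\frac{\bigl(m-4\sqrt{rm}\,\bigr)^r}{r!}.
\]

\begin{theorem}\label{thm:fold}
For $m\geq16r$, there is a folding of $\RR^r$ with at most $m-2$ neurons and at least $p^r\Lambda_r(m)$ sheets.
\end{theorem}

We obtain this by optimizing the two parameters in the following construction.

\begin{proposition}\label{prop:slabs}
For all integers $b\geq r$ and $k\geq4$, there is a folding of $\RR^r$ with $bk$ neurons and at least $\binom br p^r(k-3)^r$ sheets.
\end{proposition}

\begin{proof}
Let $s:\RR\to\RR$ be the piecewise-linear function that vanishes outside $[0,k-1]$ and interpolates the values
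\[
s(0)=0,\qquad s(a)=(-1)^{a-1}\ \text{ for } a=1,\ldots,k-2,\qquad s(k-1)=0.
\]
It maps each of the $k-3$ intervals $(a,a+1)$ with $1\leq a\leq k-3$ affinely onto $(-1,1)$. We can write $s(y)=\sum_{a=0}^{k-1}c_a\max(y-a,0)$ with all $c_a\neq0$. Since $s$ vanishes for large $y$, we have $\sum_ac_a=\sum_aa\,c_a=0$.

Up to an affine function, $\varphi(y)$ equals $\sum_\beta\delta_\beta\max(y-\beta,0)$, where $\delta_\beta\neq0$ is the jump in slope at the breakpoint $\beta$. The two relations among the $c_a$ cancel the affine function, so
\[
s_\varepsilon(y):=\frac1\varepsilon\sum_{a=0}^{k-1}c_a\,\varphi(y-a\varepsilon)=\sum_\beta\delta_\beta\; s\Bigl(\frac{y-\beta}{\varepsilon}\Bigr)\qquad\text{for }\varepsilon>0.
\]

Choose generic affine functions $\lambda_1,\ldots,\lambda_b$ on $\RR^r$. Any $r$ of them have independent linear parts, and there is no point at which $r+1$ of them take values that are breakpoints. A \emph{crossing} is a point with $\lambda_j=\beta_j$ for all $j\in J$, where $|J|=r$ and the $\beta_j$ are breakpoints. There are $\binom brp^r$ crossings. After rescaling the variable $x$, they all lie in $\Omega$.

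Next choose $w_1,\ldots,w_b\in\RR^r$ such that any $r$ of them are linearly independent. Scale them so that, for every crossing, the open parallelepiped
\begin{equation}\label{eq:image}
\Bigl\{\,\sum_{j\in J}\tau_j\,\delta_{\beta_j}w_j\;:\;-1<\tau_j<1\Bigr\}
\end{equation}
contains $\Omega$. We define
\[
F(x)=\sum_{j=1}^b w_j\,s_\varepsilon(\lambda_j(x)).
\]
For small $\varepsilon$, this is a folding with $bk$ neurons. Its $j$th summand is supported on the $p$ disjoint slabs $\{\beta\leq\lambda_j\leq\beta+(k-1)\varepsilon\}$, and these contain its break hyperplanes.

Each crossing determines $r$ slabs. Their intersection $\Pi$ shrinks to the crossing as $\varepsilon\to0$. Hence, for small $\varepsilon$, the set $\Pi$ lies in $\Omega$ and is disjoint from all other slabs. On $\Pi$ we have
\[
F=\sum_{j\in J}\delta_{\beta_j}w_j\,s(y_j),\qquad\text{where }\ y_j=(\lambda_j-\beta_j)/\varepsilon .
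\]
The $y_j$ for $j\in J$ are affine coordinates on $\RR^r$. For integers $1\leq a_j\leq k-3$, the inequalities $a_j<y_j<a_j+1$ define a chamber inside $\Pi$, which $F$ maps bijectively onto (\ref{eq:image}). This gives $(k-3)^r$ sheets for each crossing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fold}]
Put $\xi=\frac12\sqrt{rm}\geq2r$. Take $b=\lceil\xi\rceil$ and $k=\lfloor(m-2)/b\rfloor$. Then $k-3\geq(m-1)/b-4$, and therefore
\begin{align*}
(b-r+1)(k-3)&\;\geq\; m-1-4b-\frac{(r-1)(m-1)}b\\
&\;\geq\; m-5-4\xi-\frac{(r-1)m}{\xi}\;=\;m-4\sqrt{rm}+2\sqrt{m/r}-5 .
\end{align*}
Since $m\geq16r$, this exceeds $m-4\sqrt{rm}\geq0$. In particular $k\geq4$. Now apply Proposition \ref{prop:slabs} together with $\binom br\geq(b-r+1)^r/r!$.
\end{proof}

\begin{example}
Consider a ReLU layer with $r=10$ and $1000$ neurons. It has at most $\Phi_{10}(1000)\approx2.7\cdot10^{23}$ chambers. The grid behind (\ref{eq:old}) gives $101^{10}\approx1.1\cdot10^{20}$ sheets. Taking $b=40$ and $k=25$, we get $\binom{40}{10}22^{10}\approx2.3\cdot10^{22}$ sheets.
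\end{example}

Sheets multiply under composition. Indeed, let $\Delta_i$ be a sheet of $F_i$ for $i=1,\ldots,q$. Then
\begin{equation}\label{eq:compose}
\bigl\{x\in\Delta_1:\ F_1(x)\in\Delta_2,\ \ldots,\ F_{q-1}\circ\cdots\circ F_1(x)\in\Delta_q,\ F_q\circ\cdots\circ F_1(x)\in\Omega\bigr\}
\end{equation}
is an open convex set, which $F_q\circ\cdots\circ F_1$ maps affinely and bijectively onto $\Omega$. Different sequences of sheets give disjoint sets.

\section{Extremal face numbers and linear regions}\label{sec:main}

We now prove our two main results. Let $V(T)$ be the largest number of vertices of a maxout polytope of type $T$.

\begin{theorem}\label{thm:poly}
Let $T=(d,m_1,\ldots,m_\ell)$ with $d,\ell\geq2$, and set $r=d-1$. Then
\begin{equation}\label{eq:poly}
2\,\Phi_r(m_\ell)\prod_{i=1}^{\ell-1}\Lambda_r(m_i)\;\leq\;V(T)\;\leq\;2\,\Phi_r(m_1-1)\prod_{i=2}^{\ell}\Phi_r(m_i),
\end{equation}
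where the lower bound assumes $m_1,\ldots,m_{\ell-1}\geq16r$. If $d$ and $\ell$ are fixed and all widths tend to infinity, then the largest number of $k$-faces of a maxout polytope of type $T$ is
\begin{equation}\label{eq:faces}
(2+o(1))\binom rk\prod_{i=1}^\ell\frac{m_i^r}{r!}\qquad\text{for }k=0,1,\ldots,r.
\end{equation}
One family of polytopes attains (\ref{eq:faces}) for all $k$ simultaneously.
\end{theorem}

\begin{proof}
We begin with the upper bounds. By Lemma \ref{lem:cells}, it suffices to count cells. We may assume that some switching function is not identically zero. Let $i$ be the first layer that has such a function. Its switching functions are linear, so they create at most $2\Phi_r(m_i-1)$ full-dimensional cells. Each of these lies in an open halfspace, and is thus the cone over a convex subset of an affine $r$-space. A later layer of width $m$ cuts such a cone into at most $\Phi_r(m)$ full-dimensional cells. This proves the upper bound in (\ref{eq:poly}) for $i=1$. For $i>1$ we use in addition that $2\Phi_r(m_i-1)\leq2\Phi_r(m_1-1)\Phi_r(m_i)$.

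A layer of width $m$ splits a cell of dimension $j+1\geq1$ into $O(m^j)$ cells. Hence the first $\ell-1$ layers have $O(m_1^r\cdots m_{\ell-1}^r)$ cells. Those that are not full-dimensional each split into $O(m_\ell^{r-1})$ cells in the last layer, which is negligible in (\ref{eq:faces}). If $\RR^d$ itself is a cell of the first $\ell-1$ layers, then the total is $O(m_\ell^r)$, which is also negligible. Otherwise, each full-dimensional cell yields at most $\binom{m_\ell}k\Phi_{r-k}(m_\ell-k)\sim\binom rk m_\ell^r/r!$ cells of codimension $k$. Combined with the previous paragraph, this gives the upper bound in (\ref{eq:faces}).

For the lower bounds, take $\varphi(y)=|y|$. For $i<\ell$, let $F_i(x)=\sum_jv_j|\langle u_j,x\rangle+b_j|$ be the folding given by Theorem \ref{thm:fold} for $m=m_i$. Write points of $\RR^d$ as $(x,t)$ with $x\in\RR^r$, and homogenize:
\[
\widehat F_i(x,t)=\Bigl(\,\sum_jv_j\,\bigl|\langle u_j,x\rangle+b_jt\bigr|\;,\;|t|-|0|\,\Bigr).
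\]
This uses two further neurons, namely $|t|$ and $|0|$. After padding with zeros, we can write $\widehat F_i(x,t)=W_i\,|L_i(x,t)|$, where $L_i$ is an $m_i\times d$ matrix and $W_i$ is a $d\times m_i$ matrix. The rows of $W_i$ sum to zero, because $\sum_jv_j=0$. Let the rows of $L_\ell$ define a generic arrangement of $m_\ell$ affine hyperplanes in $\{t=1\}=\RR^r$, all of whose faces meet $\Omega$.

We apply Proposition \ref{prop:signs} to $U_1=L_1$ and $U_i=L_iW_{i-1}$. This gives a maxout polytope $P$ of type $T$ whose normal fan is defined by the signs of
\[
g_i=L_i\circ\widehat F_{i-1}\circ\cdots\circ\widehat F_1,\qquad i=1,\ldots,\ell .
\]
Note that $\widehat F_i(x,1)=(F_i(x),1)$. Choose a sheet of each of $F_1,\ldots,F_{\ell-1}$, and consider the set (\ref{eq:compose}) inside $\{t=1\}$. On this set, the signs of $g_1,\ldots,g_{\ell-1}$ are constant, and they determine the chosen sheets. The signs of $g_\ell$ cut it into an affine copy of the last arrangement, restricted to $\Omega$. So each face of that arrangement gives a cell of the same codimension.

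The map $\widehat F_1$ is even, so the negatives of these cells are cells too. They are new, because $t$ is a coordinate of $g_1$. We conclude that
\[
f_k(P)\;\geq\;2\binom{m_\ell}k\Phi_{r-k}(m_\ell-k)\prod_{i=1}^{\ell-1}\Lambda_r(m_i).
\]
This proves the lower bounds in (\ref{eq:poly}) and (\ref{eq:faces}).
\end{proof}

We turn to ordinary feedforward networks. These have $r$ inputs, hidden layers of widths $m_1,\ldots,m_\ell$ with activation $\varphi$, and one affine output. Weights and biases are arbitrary real numbers. A \emph{linear region} is a connected component of the set on which the network function is locally affine. The \emph{activation pattern} of an input records, for each neuron, the breakpoints that its argument exceeds. Both notions of region appear in the literature, and our result holds for either one.

\begin{theorem}\label{thm:net}
Let $\varphi$ be a continuous piecewise-linear function with $p\geq1$ breakpoints, and let $m_1,\ldots,m_\ell\geq16r$. Let $R$ be the largest number of linear regions, or of activation patterns, of a network with this architecture. Then
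\[
\prod_{i=1}^\ell\frac{p^r\bigl(m_i-4\sqrt{rm_i}\,\bigr)^r}{r!}\;\leq\;R\;\leq\;\prod_{i=1}^\ell\frac{p^r(m_i+r)^r}{r!}.
\]
In particular, ReLU networks satisfy (\ref{eq:new}).
\end{theorem}

\begin{proof}
The inputs with a given pattern form a convex set on which the network is affine. Every linear region contains the interior of one such full-dimensional set. So there are at most as many linear regions as patterns. Once the pattern of the first $i-1$ layers is fixed, that of layer $i$ records which of $pm_i$ affine functions are positive. The number of options is at most
\[
\Phi_r(pm_i)\;\leq\;\binom{pm_i+r}{r}\;\leq\;\frac{p^r(m_i+r)^r}{r!}.
\]
This is the classical argument for the upper bound.

For the lower bound, let $F_i$ be the folding from Theorem \ref{thm:fold} for $m=m_i$. Choose a linear form $\mu$ that is nonzero on all coefficient vectors $v_j$ of $F_\ell$. The function $\mu\circ F_\ell\circ\cdots\circ F_1$ is computed by a network of the given widths, since the linear combination in $F_i$ can be absorbed into the weights of the next layer.

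The break hyperplanes of $F_\ell$ are distinct, so $\mu\circ F_\ell$ bends along each of them. Therefore every sheet of $F_\ell$ is a linear region of $\mu\circ F_\ell$, and its closure lies in $\Omega$. Its preimage in any set (\ref{eq:compose}) with $q=\ell-1$ is then a linear region of the network. Hence the number of linear regions is at least the product of the numbers of sheets.
\end{proof}

\begin{remark}
The same bounds hold for the linear regions of networks whose neurons are maxout units of rank $p+1$, with biases and arbitrary weights. If $\varphi$ is convex, then $\varphi\circ\lambda$ is such a unit for every affine $\lambda$, so our lower bound applies. By \cite{MRZ}, the number of linear regions is at most $\prod_i\sum_{j=0}^r\binom{m_i}jp^j$, and this is at most $\prod_ip^r\Phi_r(m_i)$.
\end{remark}

\section{Zonoboxtopes}\label{sec:zono}

This section compares our results with the three-part conjecture at the end of \cite[Section 6]{BCLS}. Fix $n\geq d\geq2$, and let $Z=2\Phi_{d-1}(n-1)$ be the number of vertices of a generic zonotope with $n$ zones in $\RR^d$. Theorem \ref{thm:poly} gives, for fixed $d$ and $m$,
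\[
V(d,n,m)=(1+o(1))\,\Phi_{d-1}(m)\,Z\qquad\text{as }n\to\infty.
\]
The third part of the conjecture predicts the value $2\Phi_{d-1}(m-1)\,(V(d,n,1)-Z)$. Since $2\Phi_{d-1}(m-1)-\Phi_{d-1}(m)=\binom{m-1}{d-1}$, this prediction is asymptotically correct for $m<d$, and it is false for every $m\geq d$ once $n$ is large.

The first two parts concern \emph{zonoboxtopes}, which are the maxout polytopes of type $(d,n,1)$. These have the form $\operatorname{conv}(\sum_ka_kI_k\cup\sum_kb_kI_k)$ for segments $I_1,\ldots,I_n$ and $a_k,b_k\geq0$. By (\ref{eq:poly}), they have at most $2Z$ vertices. The second part of the conjecture states that $V(d,n,1)=2Z$ for all $n\geq d\geq4$.

\begin{theorem}\label{thm:zono}
Let $n\geq d\geq 2$, with $n$ even.
\begin{enumerate}
\item[(a)] If $d$ is even, then $V(d,n,1)=2Z=4\sum_{j=0}^{d-1}\binom{n-1}j$.
\item[(b)] If $d$ is odd and $\binom{n-2}{d-1}$ is odd, then $V(d,n,1)<2Z$.
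\end{enumerate}
\end{theorem}

Part (b) applies to $n=d+1$ for every odd $d$. By Lucas' theorem, it also applies to $n=d+1+2^sj$ for all $j\geq0$, whenever $2^s>d$. For instance, $V(4,6,1)=104$ as conjectured, but $V(5,6,1)$ is less than the conjectured value $124$.

The obstruction in (b) is a parity phenomenon of the kind known for cubical spheres \cite{BC}. We say that a function \emph{cuts} a cone if it takes both signs on it.

\begin{lemma}\label{lem:parity}
Let $d$ be odd, and let $\lambda_1,\ldots,\lambda_n$ define a generic central arrangement in $\RR^d$, with $n\geq d$. Color each chamber $\Delta$ by the sign $\chi(\Delta)$ of $\lambda_1\cdots\lambda_n$. Let $g$ be continuous, linear on each chamber, and nonzero on each ray of the arrangement. Then $g$ cuts equally many chambers of the two colors.
\end{lemma}

\begin{proof}
Let $S$ be the sum of $\chi(\Delta)$ over the chambers that are cut. Let $X$ be the sum of $(-1)^{\dim G}\chi(\Delta)$ over all pairs in which $G$ is a face of the closed chamber $\Delta$ and $G$ is cut. A nonzero face of codimension $c\geq1$ lies in $2^c$ chambers, half of each color. So only the terms with $G=\Delta$ survive, and $X=(-1)^dS=-S$.

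Now fix a closed chamber $\Delta$ that is cut. The set $\Delta\cap\{g=0\}$ is the cone over a polytope. As $g$ is nonzero on the rays, the nonempty faces of this polytope correspond to the faces $G$ of $\Delta$ that are cut, and they have dimension $\dim G-2$. By Euler's formula, the sum of $(-1)^{\dim G}$ over these $G$ is $1$. Hence $X=S$, and so $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zono}]
We start with (b). Suppose that some zonoboxtope has $2Z$ vertices. A small perturbation of the weights cannot decrease the number of vertices. So we may assume that the first layer defines a generic arrangement, and that the switching function $g$ of the second layer is nonzero on its rays. By Lemma \ref{lem:cells}, $g$ cuts all $Z$ chambers. By Lemma \ref{lem:parity}, there are $Z/2$ chambers of each color. Opposite chambers have the same color because $n$ is even, so $Z/2$ is even. This contradicts
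\[
Z/2\;\equiv\;\sum_{j=0}^{d-1}(-1)^j\binom{n-1}j\;=\;\binom{n-2}{d-1}\pmod 2 .
\]

For (a), we identify $\RR^d$ with the space $\mathcal T$ spanned by $\cos j\theta$ and $\sin j\theta$ for $j=1,3,\ldots,d-1$. Its elements are the forms of degree $d-1$ in $(\cos\theta,\sin\theta)$. They satisfy $q(\theta+\pi)=-q(\theta)$, and a nonzero element has at most $d-1$ zeros modulo $\pi$. For $k\in\mathbb Z$, define the linear forms
\[
y_k(q)=q(k\pi/n)\qquad\text{and}\qquad\lambda_k=y_{k-1}+y_k .
\]
Then $\lambda_k(q)$ is the value of $\tilde q(\theta)=q(\theta-\frac{\pi}{2n})+q(\theta+\frac\pi{2n})$ at $(k-\frac12)\pi/n$. The map $q\mapsto\tilde q$ multiplies frequency $j$ by $2\cos\frac{j\pi}{2n}\neq0$, so it is an automorphism of $\mathcal T$. Hence $\lambda_1,\ldots,\lambda_n$ define a generic arrangement, with $Z$ chambers. We claim that all of them are cut by
\[
g=\sum_{k=1}^n(-1)^k|\lambda_k| .
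\]
This proves (a). Indeed, take $I_k=[-\lambda_k,\lambda_k]$, $a_k=2+(-1)^k$ and $b_k=2-(-1)^k$. The second layer has switching function $g$, so Lemma \ref{lem:cells} gives $2Z$ vertices.

Fix a chamber, and let $\sigma_k$ be the sign of $\lambda_k$ on it. Note that $\sigma_{k+n}=-\sigma_k$. Let $K$ be the set of residues $k$ modulo $n$ with $\sigma_k\neq\sigma_{k+1}$. Then $|K|$ is odd. Moreover $|K|\leq d-1<n$, since each element of $K$ accounts for a zero of $\tilde q$. Because $n$ is even, the expression $(-1)^k\sigma_ky_k$ depends only on $k$ modulo $n$. On the closed chamber, we obtain
\begin{equation}\label{eq:telescope}
g=\sum_{k=1}^n(-1)^k(\sigma_k-\sigma_{k+1})\,y_k=2\sum_{k\in K}(-1)^k\sigma_k\,y_k .
\end{equation}

The function $q_0=\pm\prod_{k\in K}\sin(\theta-k\pi/n)$ lies in $\mathcal T$. We choose the sign so that $q_0$ has sign $\sigma_k$ between $(k-1)\pi/n$ and $k\pi/n$, for all $k$. Then $\sigma_k\lambda_k(q_0)\geq0$, with equality exactly when both $k-1$ and $k$ lie in $K$. Also, $g(q_0)=0$ by (\ref{eq:telescope}).

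Split $K$ into maximal runs of consecutive residues. One run $a,a+1,\ldots,a+2s$ has odd length. By interpolation, there is $u\in\mathcal T$ with $y_k(u)=(-1)^{k-a}$ on this run and $y_k(u)=0$ on the rest of $K$. Then $\lambda_k(u)=0$ whenever $k-1,k\in K$. So both $q_0+\varepsilon u$ and $q_0-\varepsilon u$ lie in the closed chamber, for small $\varepsilon>0$. The factor $(-1)^k\sigma_k$ is constant along the run, so (\ref{eq:telescope}) gives $g(q_0\pm\varepsilon u)=\pm2\varepsilon(-1)^a\sigma_a$. Thus $g$ cuts the chamber.
\end{proof}

For odd $n$, and for the exact values in odd dimension, we know the answer only asymptotically. In particular, we do not decide the first part of the conjecture, which concerns $d=3$.

\section{Narrow networks}\label{sec:narrow}

We now consider ReLU networks whose hidden layers all have width $n$, with no restriction on the number $r$ of inputs. For $r\geq n/2$, the upper bound of \cite{STR} contains the term $\binom n{\lfloor n/2\rfloor}^\ell$. This leaves open whether almost every neuron can double the number of regions. We show that it cannot.

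\begin{theorem}\label{thm:narrow}
A ReLU network with $\ell$ hidden layers of width $n$, and any number of inputs, has at most
\[
(6\ell)^n\cdot10^\ell\cdot2^{\,0.9915\,n\ell}
\]
activation patterns. This is less than $2^{\,0.992\,n\ell}$ when $n$ and $\ell$ are sufficiently large.
\end{theorem}

The usual bounds pass through the network from input to output. Our proof also passes through it backwards. In that direction, the patterns of a layer correspond to the faces of a polyhedron.

\begin{lemma}\label{lem:supports}
Let $H\subset\RR^n$ be an affine subspace of codimension $k$. The points of $Q=H\cap\RR^n_{\geq0}$ have at most $10\cdot5^{n/2}(\sqrt5/3)^k$ distinct supports.
\end{lemma}

\begin{proof}
The supports correspond to the nonempty faces of $Q$. Write $\dim Q=e=n-c$, so that $c\geq k$. Truncating $Q$ by a distant hyperplane $\sum_jy_j=M$ gives an $e$-polytope with at most $n+1$ facets, and no face is lost. By the Upper Bound Theorem \cite{McM}, such a polytope has at most $\sum_{i=0}^eh_i2^i$ nonempty faces, where $h_i=h_{e-i}=\binom{c+i}i$ for $i\leq e/2$. Expanding $(1+\frac23)^{c+i}$ shows that $\binom{c+i}i\leq(5/3)^c(5/2)^i$. So the number of faces is at most
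\[
2\sum_{i\leq e/2}\binom{c+i}i2^{e-i}\;\leq\;2\,(5/3)^c\,2^e\sum_{i\leq e/2}(5/4)^i\;\leq\;10\,(5/3)^c\,5^{e/2}\;=\;10\cdot5^{n/2}(\sqrt5/3)^c .
\]
The claim follows because $\sqrt5<3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:narrow}]
The network factors through its first weight matrix. So we may assume that this matrix is injective and that $1\leq r\leq n$. A pattern $\sigma$ is now a set of active neurons. Replace each active ReLU by the identity and each inactive one by zero. The argument of a neuron $\nu$ then becomes an affine function $y^\sigma_\nu$ of the input.

We first make the biases generic. Pick one input for each pattern that occurs, and lower the biases of layer $i$ by $\varepsilon_i$, where $0<\varepsilon_1\ll\cdots\ll\varepsilon_\ell\ll1$. The chosen inputs keep their patterns, and all their arguments become nonzero. So these patterns survive any further small perturbation. The functions $y_\nu^\sigma$ are jointly affine in the input and the biases, and they depend on the biases in a unitriangular way. Hence the biases for which $r+1$ of them have a common zero form a proper affine subspace. We perturb the biases to avoid these finitely many subspaces.

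Each pattern $\sigma$ of the original network is now attained on a nonempty open polyhedron. Its closure contains no line, so it has a vertex $v$. Exactly $r$ of the functions $y^\sigma_\nu$ vanish at $v$, and their linear parts are independent. Let $N$ be this set of $r$ neurons. The number of choices for the pair $(N,\sigma\cap N)$ is at most $2^r\binom{n\ell}r\leq(6\ell)^n$. Fix this pair, and let $k_i$ be the number of neurons of $N$ in the layers after layer $i$. We bound the number of options for $\sigma$ in layer $i$ in two ways.

Suppose first that $\sigma$ is known in all layers before $i$. Then the functions $y^\sigma_\nu$ are known up to and including layer $i$. Those with $\nu\in N$ confine $v$ to an affine subspace of dimension $k_i$. Outside $N$, the pattern in layer $i$ is given by the signs at $v$. This leaves at most $\Phi_{k_i}(n)$ options. If $k_i\leq0.42\,n$, then the entropy bound for binomial sums gives $\Phi_{k_i}(n)\leq2^{0.983\,n}$.

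Suppose instead that $\sigma$ is known in all layers after $i$. The arguments of those later neurons are then known affine functions of the output $y\in\RR^n_{\geq0}$ of layer $i$. The $k_i$ functions that belong to $N$ have independent linear parts, because this is true after composing them with an affine function of the input. They vanish at $y(v)$, so $y(v)$ lies in a known affine subspace of codimension $k_i$. Outside $N$, the pattern in layer $i$ is the support of $y(v)$. If $k_i>0.42\,n$, then Lemma \ref{lem:supports} leaves at most $10\cdot2^{0.983\,n}$ options, since $\frac12\log_25-0.42\log_2(3/\sqrt5)<0.983$.

If at least half of the layers have $k_i\leq0.42\,n$, then we reveal $\sigma$ from the first layer to the last. Otherwise we reveal it from the last layer to the first. In both cases, at least half of the layers allow at most $10\cdot2^{0.983\,n}$ options, and the others allow at most $2^n$. This gives at most $10^\ell\,2^{0.9915\,n\ell}$ patterns for each pair $(N,\sigma\cap N)$.
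\end{proof}

\begin{remark}
Maxout polytopes are not subject to this obstruction. The map with coordinates $2|x_j|-1$ sends each of the $2^r$ orthants of the cube $(-1,1)^r$ onto that cube. Its homogenization has coordinates $2|x_j|-|t|-|0|$ and $|t|-|0|$, so it uses $n=r+2$ neurons and has zero row sums. As in the proof of Theorem \ref{thm:poly}, we obtain a maxout polytope of type $(n-1,n,\ldots,n)$ with at least $2^{(n-2)\ell}$ vertices. For large $n$ and $\ell$, these convex functions have exponentially more regions than any ReLU network with the same hidden widths.
\end{remark}

For ReLU networks in this regime, (\ref{eq:old}) with $r=\lfloor n/3\rfloor$ gives $2^{(2/3-o(1))n\ell}$ regions. The true exponent thus lies between $2/3$ and $0.992$, and we leave its value open.

\begin{thebibliography}{99}
\small
\bibitem{AXK} B.~Amos, L.~Xu and J.~Z.~Kolter: \emph{Input convex neural networks}, ICML, 2017.
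\bibitem{BC} E.~Babson and C.~Chan: \emph{Counting faces of cubical spheres modulo two}, Discrete Math. 212 (2000).
\bibitem{BCLS} A.~Balakin, S.~Cox, G.~Loho and B.~Sturmfels: \emph{Maxout polytopes}, arXiv:2509.21286.
\bibitem{BHRSY} F.~Brunck, C.~Hertrich, K.~Ruess, J.~Stade and A.~Yehudayoff: \emph{Two ReLU layers is all you need}, arXiv:2610.28587.
\bibitem{HG} P.~Hinz and S.~van de Geer: \emph{A framework for the construction of upper bounds on the number of affine linear regions of ReLU feed-forward neural networks}, arXiv:1806.01918.
\bibitem{survey} J.~Huchette, G.~Mu\~noz, T.~Serra and C.~Tsay: \emph{When deep learning meets polyhedral theory: a survey}, arXiv:2305.00241.
\bibitem{McM} P.~McMullen: \emph{The maximum numbers of faces of a convex polytope}, Mathematika 17 (1970).
\bibitem{Mon} G.~Mont\'ufar: \emph{Notes on the number of linear regions of deep neural networks}, SampTA, 2017.
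\bibitem{MPCB} G.~Mont\'ufar, R.~Pascanu, K.~Cho and Y.~Bengio: \emph{On the number of linear regions of deep neural networks}, NeurIPS, 2014.
\bibitem{MRZ} G.~Mont\'ufar, Y.~Ren and L.~Zhang: \emph{Sharp bounds for the number of regions of maxout networks and vertices of Minkowski sums}, SIAM J. Appl. Algebra Geom. 6 (2022).
\bibitem{PMB} R.~Pascanu, G.~Mont\'ufar and Y.~Bengio: \emph{On the number of response regions of deep feed forward networks with piece-wise linear activations}, arXiv:1312.6098.
\bibitem{Raghu} M.~Raghu, B.~Poole, J.~Kleinberg, S.~Ganguli and J.~Sohl-Dickstein: \emph{On the expressive power of deep neural networks}, ICML, 2017.
\bibitem{STR} T.~Serra, C.~Tjandraatmadja and S.~Ramalingam: \emph{Bounding and counting linear regions of deep neural networks}, ICML, 2018.
\bibitem{Tel} M.~Telgarsky: \emph{Benefits of depth in neural networks}, COLT, 2016.
\bibitem{Zas} T.~Zaslavsky: \emph{Facing up to arrangements: face-count formulas for partitions of space by hyperplanes}, Mem. Amer. Math. Soc. 154 (1975).
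\bibitem{ZNL} L.~Zhang, G.~Naitzat and L.-H.~Lim: \emph{Tropical geometry of deep neural networks}, ICML, 2018.
\end{thebibliography}

\end{document}
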